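\documentclass[11pt]{amsart}

\usepackage[authoryear]{natbib}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{bbm}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=black, citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemme}{Lemma}
\newtheorem{Claim}{Claim}

\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}

\title[Trimmed histograms]{Estimating high dimensional conditional densities by trimmed histograms: a Hellinger oracle inequality in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the estimation of the conditional law of a sequence of length $H$ by histograms with limited memory, such as Markov chains, when the true law need not belong to the model. The usual histogram may lose a factor $H$ on the squared Hellinger distance to the model. Estimators based on robust tests lose only a constant, but their construction requires a search over exponentially many candidates. We build an estimator that is computed in polynomial time and loses a factor $\log^2 H$. Its estimation error is the number of parameters divided by the sample size, up to logarithms. Nothing is assumed on the true law or on the design: transition probabilities may vanish, states may be arbitrarily rare, and no mixing is needed. We deduce polynomial time oracle inequalities for smooth Markov transitions, for discrete graphical models of bounded treewidth, and for imitation learning with Markov policies.
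\end{abstract}

\maketitle

\section{Introduction}

Suppose that we observe $n$ independent copies of a pair $(X,Y)$ in which the response is a possibly very long sequence $Y=(Y_1,\dots,Y_H)$. Given $X$, this sequence has a density $s(X,\cdot)$ with respect to a known product measure $\mu=\mu_1\otimes\dots\otimes\mu_H$. The law $\nu$ of $X$ is unknown and arbitrary. We wish to estimate $s$ for the Hellinger distance $h$ given by
$$h^2(f,g)=\frac12\int\Big(\sqrt{f(x,y)}-\sqrt{g(x,y)}\Big)^2\d\nu(x)\d\mu(y).$$

When $H$ is large, some structure is needed. A common choice is to suppose that $Y_t$ depends on $X,Y_1,\dots,Y_{t-1}$ only through a summary that takes few values and can be updated step by step. After discretization, this gives a histogram model $V$ with a moderate number $D$ of parameters. Product laws, Markov chains of fixed order and graphical models of small treewidth are of this kind. Such an assumption is rarely exact. One therefore looks for an estimator $\hat s$ that satisfies, whatever $s$,
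\begin{equation}\label{eqGoal}
\E\big[h^2(s,\hat s)\big]\le C_H\,h^2(s,V)+\text{a term of order $D/n$, up to logarithms},
\end{equation}
with an approximation factor $C_H$ as small as possible.

Two answers are known. The first is the plain histogram. For $H=1$, its $\mathbb L^1$ risk was studied by \citet{GK}, and Proposition~3 of \citet{Sart17} gives (\ref{eqGoal}) with the factor $4$. For large $H$, however, errors add up along the sequence and the factor is at least of order $H$ (see Section~\ref{SecPlain}). The second answer comes from robust tests. It goes back to Le Cam and Birg\'e, see \citet{Birge06}, and leads to the model selection theorem of \citet[Theorem~5]{Sart17} and to the $\rho$-estimators of \citet{BBS,BB18}. The factor is then universal, but the estimator is defined by comparing the points of a net of cardinality exponential in $D$. Sart points out that his general procedure is of theoretical interest only. \citet{BC} implement $\rho$-estimators in low or moderate dimension, and \citet{CL} obtain Hellinger guarantees for minimum distance estimators. Minimax rates for well specified conditional models are studied by \citet{BFR}.

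The same gap is known in sequence modelling as error amplification. \citet{RBHKF} show that the $\rho$-estimator avoids it, and that for general models a factor of order $H$ is a barrier for next-token prediction methods. They also show, under a complexity assumption, that no efficient algorithm achieves a polylogarithmic factor for autoregressive linear models. These lower bounds do not decide the case of histogram models.

In algorithmic robust statistics, dimension free guarantees were obtained in polynomial time for Gaussian and product laws by \citet{DKKLMS} and \citet{LRV}. They were extended to binary Bayesian networks with a known graph by \citet{CDKS} and \citet{CLin}. The last two papers assume that all conditional probabilities stay away from $0$ and $1$, and that all parental configurations have a probability bounded from below. Their bounds deteriorate with these quantities. Under these assumptions, they allow adaptive corruptions and their dependence on the corruption level is better than what a Hellinger inequality gives. But the assumptions already fail for a Markov chain with a forbidden transition or a very rare state.

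Our main result is that (\ref{eqGoal}) can be achieved in polynomial time with $C_H$ of order $\log^2H$, without any assumption on $s$ or $\nu$. As far as we know, no polynomial time estimator with a polylogarithmic factor was available in this generality, even for Markov chains on a finite state space and with no covariate. The estimator is a histogram computed on trimmed sequences. It reads the data from left to right and stops using a sequence once a spectral test finds it anomalous.

Several ingredients are borrowed. The test is a version of the filter of \citet{DKKLMS}, in the randomized form presented in \citet{DK}. Applying it online on dyadic windows is an idea of \citet{KDXL} for mean estimation, and rests on the Rademacher--Menshov argument. What is specific to our problem is that a few wrong sequences may stay for a long time in rare states and outnumber the correct ones there. No test on a single state can then tell which group is right. We add a thinning step to the filter, and we prove by a potential theoretic argument that few correct sequences ever enter such states (Lemma~\ref{lemDominated}).

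Section~\ref{SecMain} describes the procedure and states the main theorem for discrete data. Section~\ref{SecAppli} deals with conditional densities, model selection and three examples. All proofs are gathered in Section~\ref{SecProofs}.

We use the following notation. For two probabilities $p,q$ on a finite set, $h^2(p,q)=\frac12\sum(\sqrt p-\sqrt q)^2$, and $pu=\sum p\,u$ is the mean of a function $u$ under $p$. The distance to a set is $h(p,\Q)=\inf_{q\in\Q}h(p,q)$. We write $|A|$ for the cardinality of a set, $|z|$ for the Euclidean norm of a vector and $\|M\|_{op}$ for the operator norm of a matrix. The letter $C$ denotes a universal constant whose value may differ between occurrences.

\section{Trimmed histograms}\label{SecMain}

\subsection{Diagrams and Markov laws}
A \emph{diagram} $m$ of length $H$ consists of disjoint finite sets of states $\C_0=\{o\},\C_1,\dots,\C_H$ and, for each $c\in\C_t$ with $t<H$, of a finite non-empty set $E_c$ of edges leaving $c$. Each edge $e\in E_c$ leads to a state $e^+\in\C_{t+1}$, and several edges may join the same two states. We denote by $D=|m|$ the total number of edges.

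A \emph{path} is a sequence $(e_0,\dots,e_{H-1})$ with $e_t\in E_{c_t}$, where $c_0=o$ and $c_{t+1}=e_t^+$. A family $q=(q_c)$ of probabilities on the sets $E_c$ defines the \emph{Markov law}
$$Q(e_0,\dots,e_{H-1})=\prod_{t=0}^{H-1}q_{c_t}(e_t).$$
The model $\Q_m$ is the set of all these laws. For instance, one state per layer and $K$ edges per state give the product laws on $\{1,\dots,K\}^H$, with $D=HK$. Taking the last $k$ symbols as the state gives all inhomogeneous Markov chains of order $k$, with $D\le HK^{k+1}$.

In this section we observe $n\ge2$ independent paths with an arbitrary common law $P$. The edges and states of path $i$ are denoted by $e_{i,t}$ and $c_{i,t}$.

\subsection{The plain histogram}\label{SecPlain}
Consider the product laws on $\{0,1\}^H$ with $H\ge4$. Let $P$ give mass $1-1/H$ to $(0,\dots,0)$ and mass $1/H$ to $(1,\dots,1)$. Then $h^2(P,\Q_m)\le1/H$. When $n\to\infty$, the plain histogram converges to the product $Q$ of the marginals of $P$, and
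$$h^2(P,Q)=1-(1-1/H)^{(H+1)/2}-H^{-(H+1)/2}\ge1/3 .$$
Its approximation factor is thus at least $H/3$. The same holds for any estimator that fits each coordinate from that coordinate alone and is consistent on $\Q_m$, since it cannot distinguish $P$ from $Q$.

\subsection{Estimation procedure and main theorem}
We set
$$L=1+\lfloor\log_2H\rfloor\qquad\text{and}\qquad\lambda=\big\lceil220\,L^2\log(nD)\big\rceil .$$
A \emph{window} is a subset of $\{0,\dots,H-1\}$ of the form $I=\{k2^j,\dots,(k+1)2^j-1\}$ for integers $j,k\ge0$. We denote by $E_I$ the set of edges leaving the layers $\C_t$, $t\in I$.

The procedure builds decreasing sets $A_t$ of \emph{active} paths, starting from $A_0=\{1,\dots,n\}$. For $t=0,\dots,H-1$, it performs the steps below. At the last time $t=H-1$, only Step~1 is performed.

\begin{enumerate}[Step 1.]
\item \emph{Fitting.} For $c\in\C_t$ and $e\in E_c$, put
$$N_c=\big|\{i\in A_t:c_{i,t}=c\}\big|,\qquad N_e=\big|\{i\in A_t:e_{i,t}=e\}\big|,\qquad \hat q_c(e)=N_e/N_c .$$
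If $N_c=0$, let $\hat q_c$ be uniform on $E_c$. These quantities are never modified afterwards.

\item \emph{Trimming.} Put $A=A_t$, and consider in turn each window $I$ such that $\max I=t$. For a real function $u$ on the edges, write $\bar u(e)=u(e)-\hat q_cu$ when $e\in E_c$, and
$$S_{i,I}(u)=\sum_{r\in I}\bar u(e_{i,r}),\qquad \|u\|_I^2=\sum_{e\in E_I}(N_e+\lambda)\,u(e)^2 .$$
As long as there exists $u$ such that
\begin{equation}\label{eqTest}
\sum_{i\in A}S_{i,I}(u)^2>250\,\|u\|_I^2,
\end{equation}
choose one such $u$ by a fixed rule, draw $i\in A$ with probability proportional to $S_{i,I}(u)^2$, and delete it from $A$.

\item \emph{Thinning.} For each $c\in\C_{t+1}$, let $k$ be the number of paths with $c_{i,t+1}=c$ that have just been deleted in Step~2. Delete $k$ more, chosen uniformly among the paths of $A$ with $c_{i,t+1}=c$, or all of these if fewer than $k$ remain. Then put $A_{t+1}=A$.
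\end{enumerate}
The \emph{trimmed histogram} $\hat Q\in\Q_m$ is the Markov law with transitions $\hat q$.

\medskip
\noindent\textbf{Remarks.} If $P$ is Markov and $\hat q$ is accurate, $S_{i,I}(u)$ is nearly a sum of martingale differences, and the left-hand side of (\ref{eqTest}) is at most of order $\|u\|_I^2$. The test thus detects groups of paths that push many transitions in a common direction. Whether the edge $e_{i,t}$ is used is decided before it is read. Deleting a correct path therefore creates no bias. Step~3 ensures that a wrong path cannot survive for long in states where correct paths are being deleted.

Both sides of (\ref{eqTest}) are quadratic forms in at most $D$ variables with rational coefficients. Symmetric Gaussian elimination either finds a suitable $u$ or shows that there is none. Each such computation deletes a path or closes one of at most $2H$ windows. The whole procedure therefore uses $O\big((n+H)(n+D)D^2\big)$ arithmetic operations.

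\begin{thm}\label{thmMain}
For every diagram $m$ of length $H$ with $D$ edges, every $n\ge2$ and every law $P$ on the paths of $m$, the trimmed histogram satisfies
$$\E\big[h^2(P,\hat Q)\big]\le C\log^2(2H)\left\{h^2(P,\Q_m)+\frac{D\log(nD)}{n}\right\},$$
where $C$ is a universal constant.
\end{thm}

The expectation includes the random draws of the procedure. The distance from $P$ to the model need not be known. The theorem covers contamination as a special case. If $P$ is within total variation distance $\varepsilon$ of $\Q_m$, then $h^2(P,\Q_m)\le\varepsilon$, and the expected total variation error of $\hat Q$ is at most
$$C\log(2H)\big(\sqrt\varepsilon+\sqrt{D\log(nD)/n}\big).$$
We do not know whether the factor $\log^2(2H)$ can be replaced by a constant in polynomial time.

\section{Conditional densities and model selection}\label{SecAppli}

\subsection{Histograms with memory}
We return to the setting of the introduction, with $X\in\XX$ and $Y_t\in\YY_t$. Let $m$ be a diagram of length $H+1$ whose edges are labelled as follows. The edges leaving $o$ are the cells of a finite measurable partition of $\XX$. For $1\le t\le H$, the edges leaving $c\in\C_t$ are the cells $e$ of a finite measurable partition of $\YY_t$, which may depend on $c$, with $0<\mu_t(e)<\infty$. Each pair $(x,y)$ then determines a path $(e_0,\dots,e_H)$, and each family $q$ determines the conditional density
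$$f_q(x,y)=\prod_{t=1}^H\frac{q_{c_t}(e_t)}{\mu_t(e_t)} .$$
Let $V_m$ be the set of these functions. For $H=1$, they are the conditional densities that are constant on the cells of a partition of the type used in Proposition~4 of \citet{Sart17}. We apply our procedure to the paths determined by the data and put $\hat s_m=f_{\hat q}$.

\begin{cor}\label{corCond}
Whatever $s$ and $\nu$,
$$\E\big[h^2(s,\hat s_m)\big]\le C\log^2(2H)\left\{h^2(s,V_m)+\frac{|m|\log(n|m|)}{n}\right\}.$$
\end{cor}

\subsection{Choosing the diagram by hold-out}
Let $\M$ be a finite collection of such diagrams, and suppose that $2n$ observations are available. We compute the estimators $\hat s_m$ on the first half of the sample and select one of them on the second half. The rule of \citet[Theorem~1]{Sart17} would do, but it involves integrals over $\YY_1\times\dots\times\YY_H$. We use instead the rule of \citet{BB18}, which is recalled in Section~\ref{SecProofCor} and only evaluates the candidates at the data points.

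\begin{cor}\label{corSelect}
There is an estimator $\hat s$, computed in time polynomial in $n$ and $\sum_{m\in\M}|m|$, such that whatever $s$ and $\nu$,
$$\E\big[h^2(s,\hat s)\big]\le C\log^2(2H)\inf_{m\in\M}\left\{h^2(s,V_m)+\frac{|m|\log(n|m|)}{n}\right\}+C\,\frac{\log(2|\M|)}{n}.$$
\end{cor}

\subsection{Examples}

\subsubsection*{Smooth transitions}
Let $\XX=[0,1]^d$ and $\YY_t=[0,1]$, with $\mu_t$ the Lebesgue measure. For $\alpha\in(0,1]$ and $R>0$, let $\mathcal S(\alpha,R)$ be the set of functions $\prod_{t=1}^Hf_t(x,y_{t-1},y_t)$, with $y_0=0$, where each $f_t$ is a probability density in its last variable and
$$\big|\sqrt{f_t(z)}-\sqrt{f_t(z')}\big|\le R\max_j|z_j-z'_j|^\alpha\quad\text{for all }z,z'\in[0,1]^{d+2}.$$

\begin{cor}\label{corSmooth}
There is an estimator $\hat s$, computed in time polynomial in $n$, $d$ and $H$, such that for all $s$, $\nu$, $\alpha\in(0,1]$ and $R>0$,
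$$\E\big[h^2(s,\hat s)\big]\le C\log^2(2H)\left\{h^2\big(s,\mathcal S(\alpha,R)\big)+(1+R^2)\,H\left(\frac{\log(nH)}{n}\right)^{\frac{2\alpha}{2\alpha+d+2}}\right\}.$$
\end{cor}

Although $s$ is a function of $d+H$ variables, the exponent is that of $d+2$ variables. The estimator adapts to $\alpha$ and $R$, and neither $s$ nor the design density needs to be bounded from below.

\subsubsection*{Graphical models}
Let $\mathcal G$ be a known graph on $\{1,\dots,H\}$. Let $\Q_{\mathcal G}$ be the set of laws on $\{1,\dots,K\}^H$ that have the global Markov property with respect to $\mathcal G$. It contains all Gibbs laws on $\mathcal G$, at any temperature and with hard constraints allowed, as well as all Bayesian networks whose moral graph is $\mathcal G$.

\begin{cor}\label{corGraph}
Suppose that $\mathcal G$ has treewidth at most $w$, and put $D=KH^{1+(w+1)\log_2K}$. For fixed $w$ and $K$, there is an estimator $\hat Q$, computed in time polynomial in $n$ and $H$, such that for every law $P$ on $\{1,\dots,K\}^H$,
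$$\E\big[h^2(P,\hat Q)\big]\le C\log^2(2H)\left\{h^2(P,\Q_{\mathcal G})+\frac{D\log(nD)}{n}\right\}.$$
\end{cor}

The estimator is a Markov law on a diagram, so it can be evaluated and simulated in polynomial time, but it need not belong to $\Q_{\mathcal G}$. Our method does not give polynomial time for graphs of large treewidth.

\subsubsection*{Imitation learning}
Consider a Markov decision process with horizon $H$, $K$ states and $K'$ actions, whose dynamics are unknown. We observe $n$ trajectories of an expert, who may use the whole history to choose each action. Let $P$ be their law. For a Markov policy $\pi$, which may depend on time, let $P^\pi$ be the law of the trajectory under $\pi$.

\begin{cor}\label{corImit}
Put $D=2HK^2K'$. There is a Markov policy $\hat\pi$, computed in time polynomial in $n$ and $D$, such that
$$\E\big[h^2(P,P^{\hat\pi})\big]\le C\log^2(2H)\left\{\inf_\pi h^2(P,P^\pi)+\frac{D\log(nD)}{n}\right\}.$$
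\end{cor}

For tabular policies, error amplification can thus be reduced to $\log^2H$ in polynomial time.

\section{Proofs}\label{SecProofs}

\subsection{A chain rule for the Hellinger distance}
Inequalities of the following type belong to the theory of Hellinger processes \citep[Chapter~V]{JS}. We include a short proof.

\begin{lemme}\label{lemChain}
Let $P$ and $Q$ be two laws of a sequence $(\omega_0,\dots,\omega_{H-1})$. Let $p_t$ and $q_t$ be the conditional densities of $\omega_t$ given the past, and put $\delta_t=h^2(p_t,q_t)$ and $M=\E_P\min(1,\sum_t\delta_t)$. Then
$$M/10\le h^2(P,Q)\le22M .$$
\end{lemme}

\begin{proof}
We work under $P$. Let $Z_t=\prod_{r<t}\sqrt{q_r(\omega_r)/p_r(\omega_r)}$. Given the past, $Z_{t+1}$ has mean $Z_t(1-\delta_t)$ and second moment at most $Z_t^2$. Hence, for each stopping time $\tau\le H$,
$$b_\tau:=1-\E Z_\tau=\E\sum_{t<\tau}Z_t\delta_t\le b_H=h^2(P,Q),\qquad\E(Z_\tau-1)^2\le2b_\tau .$$

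First let $\tau$ be the first time at which $Z_t\le1/2$, or $H$ if there is none. Then $\P(\tau<H)\le8b_\tau$ and $\E\sum_{t<\tau}\delta_t\le2b_\tau$. This gives $M\le10\,h^2(P,Q)$.

Next let $\tau$ be the first time at which $Z_t\ge2$ or $\sum_{r<t}\delta_r\ge1$, or $H$ if there is none. Since $\delta_t\le1$, we have $\sum_{t<\tau}\delta_t\le2\min(1,\sum_t\delta_t)$, whence $b_\tau\le4M$. On $\{\tau<H\}$, we have $Z_\tau\le2(Z_\tau-1)^2+2\cdot\1_{\{\sum_t\delta_t\ge1\}}$. Therefore
$$h^2(P,Q)\le b_\tau+\E\big[Z_\tau\1_{\{\tau<H\}}\big]\le5b_\tau+2M\le22M.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{thmMain}}
We fix $Q\in\Q_m$ with transitions $q$, and set
$$\varepsilon=h^2(P,Q),\qquad \mathcal R=L^2n\varepsilon+\lambda D .$$
It is enough to show that $n\,\E[h^2(P,\hat Q)]\le C\mathcal R$. Sums over $c$ always range over the states of $\C_0\cup\dots\cup\C_{H-1}$, and $\|u\|^2=\sum_e(N_e+\lambda)u(e)^2$.

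Let $\F_t$ be generated by the edges $e_{i,r}$ with $r<t$ and by the random draws made to build $A_t$. Given $\F_t$, the edges $e_{1,t},\dots,e_{n,t}$ are independent. The law $p_{i,t}$ of $e_{i,t}$ is the conditional law under $P$ of the next edge given the first $t$ edges of path $i$.

Put $\delta_{i,t}=h^2(p_{i,t},q_{c_{i,t}})$. We say that path $i$ is \emph{good} at time $t$ if $\sum_{r\le t}\delta_{i,r}<1$, and \emph{bad} otherwise. This depends only on its first $t$ edges. Let $G_t\subset A_t$ be the set of active paths that are good at time $t$, and let $B$ be the set of paths that are bad at some time. By Lemma~\ref{lemChain},
\begin{equation}\label{eqBad}
\E|B|\le10\,n\varepsilon,\qquad\E\sum_t\sum_{i\in G_t}\delta_{i,t}\le10\,n\varepsilon .
\end{equation}

Let $F=(F_t)$ be a sequence of sets with $F_t\subset G_t$. For $c\in\C_t$, let $N_c^F$ be the number of paths of $F_t$ at $c$ and, when $N_c^F>0$, let $\hat q^F_c$ be the empirical law of their next edge. We put
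$$\mathcal E(F)=\sum_cN_c^Fh^2(\hat q_c^F,q_c).$$
The following lemma is the usual risk bound for a histogram.

\begin{lemme}\label{lemHisto}
If each $F_t\subset G_t$ is $\F_t$-measurable, then $\E[\mathcal E(F)]\le20\,n\varepsilon+D$.
\end{lemme}

\begin{proof}
Let $\bar p_c$ be the average of the $p_{i,t}$ over the paths of $F_t$ at $c$. By convexity, $N_c^Fh^2(\bar p_c,q_c)$ is at most the sum of their $\delta_{i,t}$. If $N$ is a sum of independent Bernoulli variables with $\E N>0$, then $\E(\sqrt N-\sqrt{\E N})^2\le\mathrm{var}(N)/\E N\le1$. Hence $\E[N_c^Fh^2(\hat q_c^F,\bar p_c)\mid\F_t]\le|E_c|/2$. We conclude with the triangle inequality and (\ref{eqBad}).
\end{proof}

The trimming step limits the influence of bad paths, in the following deterministic sense.

\begin{lemme}\label{lemInfluence}
For every function $u$ from the edges to $[-1,1]$,
$$\Big|\sum_t\sum_{i\in A_t\setminus G_t}\bar u(e_{i,t})\Big|\le\frac{\|u\|^2}{8}+1002\,L^2|B| .$$
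\end{lemme}

\begin{proof}
For each $i$, the times $t$ such that $i\in A_t\setminus G_t$ form an interval, which is empty if $i\notin B$. The last times of these intervals contribute at most $2|B|$ in total. What remains of each interval is a disjoint union of at most $2L$ windows $I$ such that $i\in A_{1+\max I}$. Step~2 ensures that
$$\sum_{i\in A_{1+\max I}}S_{i,I}(u)^2\le250\,\|u\|_I^2$$
for every window with $\max I\le H-2$. Each time belongs to at most $L$ windows, so $\sum_I\|u\|_I^2\le L\|u\|^2$. By the Cauchy--Schwarz inequality, the remaining terms contribute at most
$$\sqrt{2L|B|}\,\sqrt{250L}\,\|u\|\le\|u\|^2/8+1000L^2|B|.\qedhere$$
\end{proof}

Put $N_c^B=N_c-N_c^G$. We call \emph{dominated} the states of
$$T=\{c:N_c^B>N_c^G\}.$$
The set $T\cap\C_t$ is $\F_t$-measurable. We first bound the error made outside $T$, namely
$$\Lambda=\sum_{c\notin T}N_c^G\,h^2(q_c,\hat q_c).$$

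\begin{lemme}\label{lemOutside}
We have $\E\Lambda\le C\mathcal R$.
\end{lemme}

\begin{proof}
For $c\notin T$ with $N_c>0$, and $e\in E_c$, put
$$u(e)=\frac{\hat q_c^G(e)-\hat q_c(e)}{\hat q_c^G(e)+\hat q_c(e)},\qquad\Delta_c=\hat q_c^Gu-\hat q_cu=\sum_{e\in E_c}\frac{(\hat q_c^G(e)-\hat q_c(e))^2}{\hat q_c^G(e)+\hat q_c(e)},$$
with $0/0=0$. At the other states, put $u=0$ and $\Delta_c=0$. At the states of the first kind, $2h^2(\hat q_c^G,\hat q_c)\le\Delta_c$, $\hat q_cu^2\le\Delta_c$ and $N_c\le2N_c^G$. Writing $\Lambda'=\sum_cN_c^G\Delta_c$, we get
$$\|u\|^2\le2\Lambda'+\lambda D,\qquad\Lambda\le2\mathcal E(G)+\Lambda' .$$
By the definition of $\hat q$, the sum of $\bar u(e_{i,t})$ over all $t$ and $i\in A_t$ is zero. The sum over all $t$ and $i\in G_t$ equals $\Lambda'$. Lemma~\ref{lemInfluence} then gives
$$\Lambda'\le(2\Lambda'+\lambda D)/8+1002L^2|B| .$$
The result follows from (\ref{eqBad}) and Lemma~\ref{lemHisto}.
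\end{proof}

We now come to the key step. Let $\kappa=n-|A_{H-1}|$ be the number of deleted paths, and let
$$U=\{i:\text{ there exists $t$ such that }i\in G_t\text{ and }c_{i,t}\in T\}.$$
Counting visits to $T$ would lose a factor $H$, since a bad path may visit $T$ at every time. We count instead last visits to $T$, for the chain fitted to the data.

\begin{lemme}\label{lemDominated}
We have $\E|U|\le\E\kappa/8+C\mathcal R$.
\end{lemme}

\begin{proof}
For $c\in\C_t$ with $1\le t\le H-1$, let $R_c$ be the number of paths of $A_{t-1}$ such that $c_{i,t}=c$. Put $\rho_c=N_c/R_c$, with $\rho_c=1$ if $R_c=0$. Put also $R_o=n$ and $\rho_o=1$. Note that $\kappa=\sum_c(R_c-N_c)$.

We set $\Phi=0$ on $\C_H$ and define by backward induction
$$\bar\Phi(c)=\sum_{e\in E_c}\hat q_c(e)\Phi(e^+),\qquad
\Psi(c)=\begin{cases}1&\text{if }c\in T,\\ \bar\Phi(c)&\text{otherwise,}\end{cases}\qquad
\Phi(c)=\rho_c\Psi(c).$$
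These functions take values in $[0,1]$. The number $\Phi(c)$ is the probability of reaching $T$ from $c$ for the chain that moves according to $\hat q$ and is killed on arrival at each state $c'$ with probability $1-\rho_{c'}$. We put
$$a_c=\Psi(c)-\bar\Phi(c),\qquad\eta=\sum_cN_ca_c,\qquad u(e)=\Phi(e^+)-\bar\Phi(c)\quad\text{for }e\in E_c .$$
Thus $a_c\ge0$, $a_c=0$ outside $T$, $|u|\le1$ and $\bar u=u$.

\smallskip\noindent\emph{Three identities.}
Counting paths gives $\sum_eN_e\Phi(e^+)^k=\sum_{c\ne o}R_c\Phi(c)^k$ for $k=1,2$. Since $R_c\Phi(c)=N_c\Psi(c)$, the case $k=1$ yields
\begin{equation}\label{eqEta}
\eta=n\Psi(o).
\end{equation}
The case $k=2$ yields $\sum_eN_eu(e)^2=\sum_{c\ne o}R_c\Phi(c)^2-\sum_cN_c\bar\Phi(c)^2$. Moreover, $(2R_c-N_c)\Phi(c)^2\le N_c\Psi(c)^2$, because $\rho_c(2-\rho_c)\le1$. Therefore
\begin{equation}\label{eqEnergy}
\sum_eN_eu(e)^2+\sum_c(R_c-N_c)\Phi(c)^2\le\sum_cN_c\big(\Psi(c)^2-\bar\Phi(c)^2\big)\le2\eta .
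\end{equation}
Finally, $a_{c_t}-u(e_t)=\Psi(c_t)-\Phi(c_{t+1})$ along any path. So, for $0\le t_1\le t_2\le H-1$,
\begin{equation}\label{eqTelescope}
\sum_{t=t_1}^{t_2}a_{c_t}+\Phi(c_{t_2+1})=\Psi(c_{t_1})+\sum_{t=t_1}^{t_2}u(e_t)+\sum_{t=t_1+1}^{t_2}(1-\rho_{c_t})\Psi(c_t).
\end{equation}

\smallskip\noindent\emph{A bound on $\eta$.}
Since $N_c\le2N_c^B$ on $T$, we have $\eta\le2\sum_cN_c^Ba_c$. We apply (\ref{eqTelescope}) to each path on the interval where it is active and bad, and we add up. By (\ref{eqEnergy}), $\|u\|^2\le2\eta+\lambda D$. With $\Theta=\sum_cN_c^B(1-\rho_c)$, Lemma~\ref{lemInfluence} gives
$$\frac\eta2\le|B|+\frac{2\eta+\lambda D}{8}+1002L^2|B|+\Theta .$$
Hence $\eta\le C(L^2|B|+\lambda D+\Theta)$.

The term $\Theta$ is controlled by the thinning step. Let $c\in\C_t$ with $t\ge1$, and let $k$ be the number of paths arriving at $c$ that were deleted in the preceding Step~2. We condition on everything up to the end of that step. The quantity $\rho_c$ is then known, since $N_c=\max(R_c-2k,0)$, and we also know which paths are bad at time $t$. Each remaining path at $c$ is deleted in Step~3 with probability
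$$\min\Big(1,\frac{k}{R_c-k}\Big)\ge\frac k{R_c}\ge\frac{1-\rho_c}2 .$$
As $N_c^B$ is at most the number of remaining bad paths at $c$, the expectation of $N_c^B(1-\rho_c)$ is at most twice the expected number of bad paths deleted at $c$ in Step~3. A path is deleted only once, so $\E\Theta\le2\E|B|$. By (\ref{eqBad}),
\begin{equation}\label{eqEtaBound}
\E\eta\le C\mathcal R .
\end{equation}

\smallskip\noindent\emph{From $\eta$ to $U$.}
Let $F_t$ be the set of $i\in G_t$ such that $c_{i,r}\notin T$ for all $r\le t$. This set is $\F_t$-measurable. We claim that
\begin{equation}\label{eqU}
|U|\le\eta+\sum_t\sum_{i\in F_t}u(e_{i,t})+\sum_cN_c(1-\rho_c)\Psi(c).
\end{equation}
If $o\in T$, all the sets $F_t$ are empty and $\eta=n$ by (\ref{eqEta}), so (\ref{eqU}) holds. Suppose that $o\notin T$. As $\delta_{i,0}$ does not depend on $i$, all paths then belong to $F_0$. For each $i$, the times $t$ such that $i\in F_t$ form an interval $\{0,\dots,t_2\}$, on which $a_{c_{i,t}}=0$. We apply (\ref{eqTelescope}) to this interval. Its left-hand side reduces to $\Phi(c')\ge0$, where $c'=c_{i,t_2+1}$. If $i\in U$, then $i\in A_{t_2+1}$ and $c'\in T$, so that
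$$1=\Phi(c')+(1-\rho_{c'})\Psi(c').$$
Summing over $i$ and using (\ref{eqEta}) proves (\ref{eqU}).

We have $N_c(1-\rho_c)\Psi(c)=(R_c-N_c)\Phi(c)$. By the Cauchy--Schwarz inequality and (\ref{eqEnergy}), the last term of (\ref{eqU}) is at most $\sqrt{2\kappa\eta}\le\kappa/8+4\eta$.

The middle term equals $\sum_cN_c^F(\hat q_c^Fu-\hat q_cu)$. For two probabilities $p,p'$, the identity $p-p'=(\sqrt p-\sqrt{p'})^2+2\sqrt{p'}(\sqrt p-\sqrt{p'})$ and the bound $|u|\le1$ give $pu-p'u\le4h^2(p,p')+p'u^2$. Now $N_c^F\le N_c^G$, and $N_c^F=0$ on $T$. By the triangle inequality and (\ref{eqEnergy}), the middle term is therefore at most $8\mathcal E(F)+8\Lambda+2\eta$. Altogether,
$$|U|\le\kappa/8+7\eta+8\mathcal E(F)+8\Lambda .$$
We conclude with (\ref{eqEtaBound}) and Lemmas~\ref{lemHisto} and~\ref{lemOutside}.
\end{proof}

It remains to show that few paths are deleted.

\begin{lemme}\label{lemDeleted}
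We have $\E\kappa\le C\mathcal R$.
\end{lemme}

\begin{proof}
For $c\in\C_t$ and $e\in E_c$, put
$$\bar N_e=\E[N_e\mid\F_t]=\sum_{i\in A_t,\ c_{i,t}=c}p_{i,t}(e),\qquad W_e=\bar N_e+\lambda .$$
For $i\in A_t$, let $\xi_{i,t}\in\R^D$ be the vector with coordinates
$$\xi_{i,t}(e)=\frac{\1_{\{e_{i,t}=e\}}-p_{i,t}(e)}{\sqrt{W_e}}\quad\text{for }e\in E_{c_{i,t}},$$
and zero elsewhere. For $i\notin A_t$, put $\xi_{i,t}=0$. Let $v_{i,t}=\E[|\xi_{i,t}|^2\mid\F_t]$. Then $|\xi_{i,t}|^2\le2/\lambda$ and $\sum_{i,t}v_{i,t}\le D$.

We say that $i$ is \emph{light} at time $t$ if $\sum_{r<t}(|\xi_{i,r}|^2+v_{i,r})\le1/\lambda$. By Markov's inequality, the expected number of paths that cease to be light at some time is at most $2\lambda D$. Let $\xi'_{i,t}=\xi_{i,t}$ if $i$ is light at time $t$, and $\xi'_{i,t}=0$ otherwise. For each window $I$, put
$$z_{i,I}=\sum_{t\in I}\xi'_{i,t},\qquad\Gamma_I=\sum_{i=1}^nz_{i,I}z_{i,I}^\top .$$
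The next claim is proved at the end of this subsection.

\begin{Claim}\label{claimConc}
There is an event $\Omega$ of probability at least $1-1/n$ on which $\bar N_e\le2N_e+\lambda$ for all edges $e$, and $\|\Gamma_I\|_{op}\le7$ for all windows $I$.
\end{Claim}

We say that $i\in A_t$ is \emph{regular} at time $t$ if it is light at time $t$ and
$$\sum_{r\le t}h^2(p_{i,r},\hat q_{c_{i,r}})\le4 .$$
Let $I$ be a window with $\max I=t$, and let $u$ be any function on $E_I$. For a regular path,
$$S_{i,I}(u)=\big\langle z_{i,I},\sqrt W u\big\rangle+\sum_{r\in I}\big(p_{i,r}u-\hat q_{c_{i,r}}u\big).$$
On $\Omega$, the squares of the first terms add up over $i$ to at most $7\sum_{e\in E_I}W_eu(e)^2\le14\|u\|_I^2$. For the second terms, we use $(pu-p'u)^2\le4h^2(p,p')(pu^2+p'u^2)$ and the Cauchy--Schwarz inequality in $r$. On $\Omega$, their squares add up over the regular paths to at most
$$16\sum_{r\in I}\sum_{i\in A_r}\big(p_{i,r}u^2+\hat q_{c_{i,r}}u^2\big)=16\sum_{e\in E_I}(\bar N_e+N_e)u(e)^2\le48\|u\|_I^2 .$$
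Since $(\sqrt{14}+\sqrt{48})^2\le125$, we obtain that, on $\Omega$,
\begin{equation}\label{eqRegular}
\sum_{i\text{ regular at time }t}S_{i,I}(u)^2\le125\,\|u\|_I^2 .
\end{equation}

Call a draw of Step~2 \emph{safe} if it selects an irregular path with conditional probability at least $1/2$. This is determined before the draw is made. Let $J$ be the set of paths that are active and irregular at some time. The expected number of safe draws is at most $2\E|J|$. By (\ref{eqTest}) and (\ref{eqRegular}), all draws are safe on $\Omega$, and there are at most $n$ draws in any case. Step~3 deletes no more paths than Step~2. Therefore
\begin{equation}\label{eqKappa}
\E\kappa\le4\E|J|+2 .
\end{equation}

For each $i$, put $\ell_i=\sum_{t:\,i\in A_t}h^2(q_{c_{i,t}},\hat q_{c_{i,t}})$. A path outside $B\cup U$ is good and lies outside $T$ whenever it is active. Hence
\begin{equation}\label{eqEll}
\sum_{i\notin B\cup U}\ell_i\le\Lambda .
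\end{equation}
If $i\notin B$, if $\ell_i\le1$ and if $i$ is always light, the triangle inequality shows that $i\notin J$. Thus, by (\ref{eqBad}) and Lemmas~\ref{lemOutside} and~\ref{lemDominated},
$$\E|J|\le\E|B|+\E|U|+\E\Lambda+2\lambda D\le\E\kappa/8+C\mathcal R .$$
Inserting this bound in (\ref{eqKappa}) gives the lemma.
\end{proof}

We can now finish the proof of the theorem. For a function $b$ from the non-terminal states to $[0,1]$ and a path $\omega$, put $f_b(\omega)=\min(1,\sum_{t<H}b(c_t))$. Let $\hat b(c)=h^2(q_c,\hat q_c)$, and let $\omega_1,\dots,\omega_n$ be the observed paths. A path that is never deleted is active at all times. So (\ref{eqEll}) and the previous lemmas give
$$\E\sum_{i=1}^nf_{\hat b}(\omega_i)\le\E\big[\kappa+|B|+|U|+\Lambda\big]\le C\mathcal R .$$

For fixed $b$, the inequality $e^{-x}\le1-x/2$ on $[0,1]$ shows that
$$\E\exp\Big(nPf_b/2-\sum_if_b(\omega_i)\Big)\le1 .$$
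Rounding $b$ down to multiples of $1/(nH)$ decreases $f_b$ by at most $1/n$ and leaves at most $(nH+1)^D$ possible functions. The maximum of $nPf_b/2-\sum_if_b(\omega_i)$ over the rounded functions has expectation at most $D\log(nH+1)$. Since $H\le D$,
$$n\,\E\big[Pf_{\hat b}\big]\le2\,\E\sum_if_{\hat b}(\omega_i)+2D\log(nH+1)+1\le C\mathcal R .$$
Finally, we apply Lemma~\ref{lemChain} to $(P,\hat Q)$, then the triangle inequality at each step, and then Lemma~\ref{lemChain} to $(P,Q)$. This gives $h^2(P,\hat Q)\le44\,(10\varepsilon+Pf_{\hat b})$. Hence $n\,\E[h^2(P,\hat Q)]\le C\mathcal R$. \qed

\begin{proof}[Proof of Claim~\ref{claimConc}]
Given $\F_t$, the count $N_e$ of an edge leaving $\C_t$ is a sum of independent Bernoulli variables with total mean $\bar N_e$. By Chernoff's bound, each of the inequalities
\begin{equation}\label{eqCounts}
N_e\le2\bar N_e+\lambda,\qquad\bar N_e\le2N_e+\lambda
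\end{equation}
fails with probability at most $e^{-\lambda/2}$. Suppose that they hold for all edges, and let $I=\{t\}$. For every function $u$ on $E_I$,
\begin{align*}
\sum_i\big\langle z_{i,I},\sqrt Wu\big\rangle^2&\le2\sum_{i\in A_t}\big(u(e_{i,t})^2+p_{i,t}u^2\big)\\
&=2\sum_{e\in E_I}(N_e+\bar N_e)u(e)^2\le6\big|\sqrt Wu\big|^2 .
\end{align*}
Thus $\|\Gamma_I\|_{op}\le6$ for the windows of length one.

Now let $I$ be a longer window, with first half $I_1$ and second half $I_2$. The matrices $\Gamma_{I_1}$ and $\Gamma_{I_2}$ act on disjoint sets of coordinates. Hence
\begin{equation}\label{eqRec}
\|\Gamma_I\|_{op}\le\max\big(\|\Gamma_{I_1}\|_{op},\|\Gamma_{I_2}\|_{op}\big)+\|M_I\|_{op},
\end{equation}
where $M_I$ is the $E_{I_1}\times E_{I_2}$ matrix
$$M_I=\sum_{t\in I_2}\sum_{i=1}^nz_{i,I_1}(\xi'_{i,t})^\top .$$
Being light at time $t$ is an $\F_t$-measurable property. So, when the edges $e_{i,t}$ are revealed in the lexicographic order of $(t,i)$, the terms of this sum are martingale differences.

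We use Freedman's inequality for rectangular matrices \citep[Corollary~1.3]{Tropp}. Let $X_k$ be $d_1\times d_2$ martingale differences with $\|X_k\|_{op}\le R$. Let $V$ be the larger of the operator norms of $\sum_k\E_{k-1}[X_kX_k^\top]$ and $\sum_k\E_{k-1}[X_k^\top X_k]$. Then, for all $x,\sigma>0$,
$$\P\Big[\big\|\textstyle\sum_kX_k\big\|_{op}\ge x\ \text{ and }\ V\le\sigma^2\Big]\le(d_1+d_2)\exp\Big(-\frac{x^2/2}{\sigma^2+Rx/3}\Big).$$

By the definition of light paths, $\sum_t\big(|\xi'_{i,t}|^2+\E[|\xi'_{i,t}|^2\mid\F_t]\big)\le5/\lambda$ for each $i$. The vectors $\xi'_{i,t}$ have disjoint supports as $t$ varies, so $|z_{i,I_1}|^2\le5/\lambda$ and we may take $R=4/\lambda$. The first sum in the definition of $V$ is at most $(5/\lambda)\Gamma_{I_1}$ in the semidefinite order. The second is at most $5/\lambda$ times the identity. Indeed, $\sum_i\E[\xi'_{i,t}(\xi'_{i,t})^\top\mid\F_t]$ is supported by the edges leaving $\C_t$, and is bounded by the diagonal matrix with entries $\bar N_e/W_e\le1$. Taking $x=1/L$ and $\sigma^2=35/\lambda$, we get
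$$\P\big[\|M_I\|_{op}\ge1/L\ \text{ and }\ \|\Gamma_{I_1}\|_{op}\le7\big]\le De^{-\lambda/(73L^2)}\le D(nD)^{-3}.$$

There are at most $H\le D$ windows of length at least two. With probability at least $1-n^{-3}-2De^{-\lambda/2}\ge1-1/n$, none of these events occurs and (\ref{eqCounts}) holds for all edges. In that case, (\ref{eqRec}) and an induction on $j$ show that $\|\Gamma_I\|_{op}\le6+j/L\le7$ for every window of length $2^j$.
\end{proof}

\subsection{Proof of Corollary~\ref{corCond}}
Let $P$ be the law of the path determined by $(X,Y)$, and let $f=f_q\in V_m$. As $f_q$ does not involve $q_o$, we may take for $q_o$ the law of the cell containing $X$. The corresponding Markov law $Q$ is the law of the path when $Y$ has conditional density $f$. The Hellinger distance decreases under measurable maps, so $h(P,Q)\le h(s,f)$.

Let $Q'$ be obtained from $\hat Q$ by replacing $\hat q_o$ by $q_o$. Both $f$ and $\hat s_m$ are functions of the path, so $h(f,\hat s_m)=h(Q,Q')$. Moreover, $h(Q',\hat Q)=h(q_o,\hat q_o)\le h(Q,\hat Q)$. Therefore
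$$h(s,\hat s_m)\le h(s,f)+2h(Q,\hat Q)\le3h(s,f)+2h(P,\hat Q).$$
We apply Theorem~\ref{thmMain} and take the infimum over $f$. \qed

\subsection{Proof of Corollaries~\ref{corSelect} and~\ref{corSmooth}}\label{SecProofCor}
Let $S$ be a finite set of conditional densities. Let $\psi(x)=(x-1)/(x+1)$, with the conventions $0/0=1$ and $\psi(+\infty)=1$. Given $n$ independent copies $(X^i,Y^i)$ of $(X,Y)$, let $\hat s$ minimize over $f\in S$ the criterion
$$\max_{f'\in S}\sum_{i=1}^n\psi\Big(\sqrt{f'(X^i,Y^i)/f(X^i,Y^i)}\Big).$$
The risk bound of \citet{BB18} for the $\rho$-estimator on a finite model, applied with the dominating measure $\nu\otimes\mu$, reads
$$\E[h^2(s,\hat s)]\le C\big\{h^2(s,S)+\log(2|S|)/n\big\}.$$
We use it conditionally on the first half of the sample and on the random draws, with $S=\{\hat s_m,\,m\in\M\}$. Together with Corollary~\ref{corCond}, this proves Corollary~\ref{corSelect}.

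We turn to Corollary~\ref{corSmooth}. For $1\le N\le n^{1/(d+2)}$, divide each coordinate axis into $N$ equal intervals. Let $m_N$ be the diagram whose state consists of the cell of $x$ and the cell of the last coordinate of $y$ read so far. Then $|m_N|\le(H+1)N^{d+2}\le(H+1)n$. We apply Corollary~\ref{corSelect} to this collection.

Let $f=\prod_tf_t\in\mathcal S(\alpha,R)$. In each cell of $(x,y_{t-1})$, fix one point, and average $f_t$ at this point over each cell of $y_t$. This defines a piecewise constant transition density whose square root is uniformly within $RN^{-\alpha}$ of $\sqrt{f_t}$. Lemma~\ref{lemChain}, applied for each $x$, gives $h^2(f,V_{m_N})\le11HR^2N^{-2\alpha}$. If $n\ge\log(nH)$, we choose
$$N=\big\lfloor(n/\log(nH))^{1/(2\alpha+d+2)}\big\rfloor$$
and conclude with the triangle inequality. Otherwise the bound is trivial. \qed

\subsection{Proof of Corollaries~\ref{corGraph} and~\ref{corImit}}
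A graph of treewidth at most $w$ with $k$ vertices has a set of at most $w+1$ vertices whose removal leaves components with at most $k/2$ vertices \citep{RS}. For fixed $w$, such a set is found in polynomial time by exhaustive search. We order the vertices of $\mathcal G$ by listing this set first, and then the components one after the other, each being ordered in the same way.

Let $U_t$ be the set of those among the first $t$ vertices that have a neighbour among the remaining ones. By induction on the number of vertices, $|U_t|\le(w+1)\log_2H$. Moreover, $U_{t+1}$ is contained in the union of $U_t$ and the next vertex. We therefore define a diagram $m$ by taking as states of $\C_t$ the configurations on $U_t$, with one edge for each value of the next variable. Its paths are in bijection with $\{1,\dots,K\}^H$, and $|m|\le KH^{1+(w+1)\log_2K}$. The set $U_t$ separates the other listed vertices from the remaining ones, so $\Q_{\mathcal G}\subset\Q_m$. Corollary~\ref{corGraph} now follows from Theorem~\ref{thmMain}.

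For Corollary~\ref{corImit}, we use the diagram of length $2H$ whose states after the root are alternately the current state of the process and the current pair (state, action). It has at most $2HK^2K'$ edges, and $P^\pi\in\Q_m$ for each Markov policy $\pi$. Let $\hat\pi$ consist of the transitions $\hat q$ at the steps where an action is chosen. At these steps, $P^{\hat\pi}$ has the same conditional laws as $\hat Q$. At the other steps, it has the same conditional laws as $P$. Two applications of Lemma~\ref{lemChain} give $h^2(P,P^{\hat\pi})\le220\,h^2(P,\hat Q)$, and Theorem~\ref{thmMain} completes the proof. \qed

\begin{thebibliography}{99}

\bibitem[Baraud and Birg\'e(2018)]{BB18}
Baraud, Y. and Birg\'e, L. (2018). Rho-estimators revisited: general theory and applications. \emph{Ann. Statist.}, 46:3767--3804.

\bibitem[Baraud et~al.(2017)]{BBS}
Baraud, Y., Birg\'e, L. and Sart, M. (2017). A new method for estimation and model selection: $\rho$-estimation. \emph{Invent. Math.}, 207:425--517.

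\bibitem[Baraud and Chen(2020)]{BC}
Baraud, Y. and Chen, J. (2020). Robust estimation of a regression function in exponential families. arXiv:2011.01657.

\bibitem[Bilodeau et~al.(2023)]{BFR}
Bilodeau, B., Foster, D.~J. and Roy, D.~M. (2023). Minimax rates for conditional density estimation via empirical entropy. \emph{Ann. Statist.}, 51:762--790.

\bibitem[Birg\'e(2006)]{Birge06}
Birg\'e, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 42:273--325.

\bibitem[Cheng et~al.(2018)]{CDKS}
Cheng, Y., Diakonikolas, I., Kane, D. and Stewart, A. (2018). Robust learning of fixed-structure Bayesian networks. In \emph{Advances in Neural Information Processing Systems}.

\bibitem[Cheng and Lin(2021)]{CLin}
Cheng, Y. and Lin, H. (2021). Robust learning of fixed-structure Bayesian networks in nearly-linear time. In \emph{International Conference on Learning Representations}.

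\bibitem[Compton and Li(2026)]{CL}
Compton, S. and Li, J. (2026). Density estimation for Hellinger via minimum-distance estimators: mixtures of Gaussians, log-concave, and more. arXiv:2606.11469.

\bibitem[Diakonikolas et~al.(2019)]{DKKLMS}
Diakonikolas, I., Kamath, G., Kane, D., Li, J., Moitra, A. and Stewart, A. (2019). Robust estimators in high-dimensions without the computational intractability. \emph{SIAM J. Comput.}, 48:742--864.

\bibitem[Diakonikolas and Kane(2023)]{DK}
Diakonikolas, I. and Kane, D. (2023). \emph{Algorithmic High-Dimensional Robust Statistics}. Cambridge University Press.

\bibitem[Gy\"orfi and Kohler(2007)]{GK}
Gy\"orfi, L. and Kohler, M. (2007). Nonparametric estimation of conditional distributions. \emph{IEEE Trans. Inform. Theory}, 53:1872--1879.

\bibitem[Jacod and Shiryaev(2003)]{JS}
Jacod, J. and Shiryaev, A.~N. (2003). \emph{Limit Theorems for Stochastic Processes}. Springer, second edition.

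\bibitem[Kane et~al.(2024)]{KDXL}
Kane, D., Diakonikolas, I., Xiao, H. and Liu, S. (2024). Online robust mean estimation. In \emph{ACM-SIAM Symposium on Discrete Algorithms}.

\bibitem[Lai et~al.(2016)]{LRV}
Lai, K.~A., Rao, A.~B. and Vempala, S. (2016). Agnostic estimation of mean and covariance. In \emph{IEEE Symposium on Foundations of Computer Science}.

\bibitem[Robertson and Seymour(1986)]{RS}
Robertson, N. and Seymour, P.~D. (1986). Graph minors. II. Algorithmic aspects of tree-width. \emph{J. Algorithms}, 7:309--322.

\bibitem[Rohatgi et~al.(2025)]{RBHKF}
Rohatgi, D., Block, A., Huang, A., Krishnamurthy, A. and Foster, D.~J. (2025). Computational-statistical tradeoffs at the next-token prediction barrier: autoregressive and imitation learning under misspecification. In \emph{Conference on Learning Theory}.

\bibitem[Sart(2017)]{Sart17}
Sart, M. (2017). Estimating the conditional density by histogram type estimators and model selection. \emph{ESAIM Probab. Stat.}, 21:34--55.

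\bibitem[Tropp(2011)]{Tropp}
Tropp, J.~A. (2011). Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.}, 16:262--270.

\end{thebibliography}

\end{document}
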